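\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[Hamiltonian Evolution Equations as PD Hamiltonian Systems]{Hamiltonian Evolution Equations as Partial Differential Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every evolution equation which is Hamiltonian with respect to a nondegenerate analytic Poisson operator, of any order and in any number of space variables, turns into a system of partial differential (PD) Hamilton equations, hence of Euler--Lagrange equations, once finitely many potentials are introduced. The potentials exist near generic jets, depend on the operator only, reach every analytic solution there, and reproduce the given Poisson bracket. For smooth operators in one space variable with invertible leading coefficient no genericity is needed. Such an operator determines a finite dimensional Lie algebra with an invariant metric, which gives a zero curvature representation of all its Hamiltonian equations and computes its variational Poisson cohomology.
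\end{abstract}
\maketitle

\section{Introduction}

Hamiltonian mechanics has been extended to field theory along two lines. The first singles out a time variable and studies evolution equations
\begin{equation}
u_t=\sP\,\frac{\delta H}{\delta u},\label{EqEvol}
\end{equation}
where $H$ is a local functional of the fields $u(x)$ and $\sP$ is a \emph{Hamiltonian operator}, that is, a differential operator defining a Poisson bracket of such functionals \cite{gd79,dn83,o93}. The second treats space and time alike and encodes the field equations in a closed form on a finite dimensional bundle. Its abstract version is Vitagliano's theory of \emph{partial differential} (\emph{PD}) \emph{Hamiltonian systems} \cite{v13}, which contains the de Donder--Weyl equations and the multisymplectic PDEs of Bridges \cite{b97}. PD Hamilton equations are locally variational. Equation (\ref{EqEvol}), in general, is not.

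In mechanics the same gap is bridged by the picture
\begin{equation}
\text{Poisson manifold}\Longrightarrow\text{symplectic manifold mapping onto it},\label{Picture1}
\end{equation}
a form of Lie's third theorem \cite{w87,cf01}. Hamilton equations on the Poisson manifold acquire an action principle upstairs. The field theoretic counterpart should be a picture
\begin{equation}
\text{Hamiltonian operator}\Longrightarrow\text{PD Hamiltonian systems for potentials of }u.\label{Picture2}
\end{equation}
Many instances of (\ref{Picture2}) are known. For $\sP=\partial_x$ one puts $u=y_x$, which gives the multisymplectic form of the KdV equation \cite{g88}. Brackets of hydrodynamic type in one space variable reduce to this case in flat coordinates \cite{m98}. For the Lie--Poisson brackets of fluids one has Clebsch variables and particle labels \cite{mw83,chh07}, and for the Virasoro bracket one has the Schwarzian derivative \cite{as89}. Potentials for further integrable equations are studied in \cite{np02,vv26}. Examples of this kind are offered in \cite[Section 8]{v13} as evidence for the scope of PD Hamiltonian systems.

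To our knowledge, (\ref{Picture2}) has not been established for general nonlinear operators, even in one space variable. The Darboux theorems for Hamiltonian operators concern low orders \cite{o88} or formal deformations of brackets of hydrodynamic type \cite{g02}. The constructions of \cite{bhl10,k13} start from a local presymplectic current, which a Poisson operator does not supply, its inverse being nonlocal. The usual proof of (\ref{Picture1}) integrates the flows $u_s=\sP\lambda$. In field theory these flows need not exist, and their Taylor series contain derivatives of unbounded order. Finally, any equation becomes variational when multiplied by a new field, but this adds an adjoint equation and makes the fields $u$ commute, so it does not realize (\ref{Picture2}).

In this paper we establish picture (\ref{Picture2}). Let $\sP$ be an analytic Hamiltonian operator which is \emph{nondegenerate}, in the sense that its image satisfies no differential identity. We prove that, near every jet in an open dense set, there are a formally integrable equation $\sY$ in the space variables, for finitely many potentials $y$, and a substitution $u=\Phi(y)$, with the following properties.
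\begin{enumerate}
\item Every analytic field $u(x,t)$ with jets near the given one is locally of the form $\Phi(y)$.
\item For every $H$, the equation $\sY$ together with (\ref{EqEvol}), and nothing else, is what a system of PD Hamilton equations imposes on $y$.
\item The time component of that PD system induces the bracket defined by $\sP$.
\end{enumerate}
This is Corollary \ref{CorMain}. Neither $\sY$ nor $\Phi$ depends on $H$. The forms we obtain are closed but may be degenerate, so they are \emph{prehamiltonian} in the terminology of \cite{v13}.

In one space variable we prove more, in the smooth category. An operator of order $q$ in $m$ fields, with invertible leading coefficient, determines a Lie algebra $\g$ of dimension $mq$ with an invariant metric. All equations (\ref{EqEvol}) then have a zero curvature representation in $\g$, with one and the same $x$-part, and the variational Poisson cohomology of $\sP$ is $H^{\bullet+1}(\g)$ (Theorems \ref{ThLie} and \ref{ThCoh}). The first statement extends to all such operators a feature of the Drinfeld--Sokolov brackets \cite{ds85}. The cohomology had been computed, in various algebraic settings, for operators of hydrodynamic type \cite{g02}, for operators independent of the fields \cite{dk13}, and for particular Poisson vertex algebras such as the affine and Virasoro ones \cite{bdk20}.

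The method goes back to Cartan's third theorem for infinite groups \cite{c04}. We replace the missing flows by a finite parameter family of fields solving the equations of the Poisson sigma model \cite{cf01}, which we obtain from the Cartan--K\"ahler theorem. A Cauchy characteristic argument, parallel to the construction of open subalgebras in linearly compact Lie algebras \cite{g68}, shows that finitely many potentials are enough.

Section \ref{SecNot} fixes the notation and recalls what we need about formal integrability. In Section \ref{SecPot} we define potential equations, and in Section \ref{SecPD} we attach PD Hamilton equations to them. Section \ref{SecEx} contains the existence theorem. Section \ref{SecOne} deals with one space variable. Section \ref{SecExamples} presents three examples, the last of which shows that the constraints $\sY$ cannot be dispensed with. Section \ref{SecEnd} describes the range of the results and what remains open.

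\section{Notations and Conventions}\label{SecNot}

Let $X\subset\R^n$ be open, with coordinates $x^1,\dots,x^n$. Denote by $J^k$ the space of $k$-jets of maps $u:X\to\R^m$, with coordinates $x^i,u^a_I$, and by $D_i$ the total derivatives. We fix a connected open subset $O$ of some finite jet space and restrict all higher jet spaces to it. The algebra of functions on $J^\infty$ depending on finitely many coordinates is $\sA$. Functions are real analytic in Section \ref{SecEx} and smooth in Section \ref{SecOne}; the other sections apply to both cases. An \emph{operator} is a linear differential operator in total derivatives, and a star denotes its formal adjoint. For $v:X\to\R^m$ we put $\partial_v:=\sum\partial_Iv^a\,\partial/\partial u^a_I$. Wedge products are omitted and repeated indices are summed.

Let $\pi$ be a bundle over $X$ with fiber coordinates $y^\alpha$, and let $\sY_k\subset J^k\pi$ be a formally integrable equation. Its prolongations $\sY_j$ form a tower of affine bundles, with limit $\sY$. On $\sY$ the de Rham differential splits as $d_h+d_v$. The module of Cartan $1$-forms is generated by the $d_vy^\alpha$ under total differentiation, and its relations are the differential consequences of the linearized equations \cite{b99}. We call $\sY$ \emph{small} if $\sY_k$ is a cube in suitable adapted coordinates. Then all $\sY_j$, $j\geq k$, are contractible and have global adapted coordinates. Every equation is locally small.

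We use two classical facts.

(F1) Let $\sK$ be a field of characteristic zero with commuting derivations $D_1,\dots,D_n$, and let $F_0$ be a finite dimensional subspace of a $\sK[D_1,\dots,D_n]$-module. Put $F_{j+1}:=F_j+\sum_iD_iF_j$. The graded module $\bigoplus F_j/F_{j-1}$ is a quotient of $\sK[\xi_1,\dots,\xi_n]\otimes F_0$, so $g_j:=(F_j/F_{j-1})^*$ is a space of symbols of order $j$. For all large $j$, the space $g_j$ is involutive and $g_{j+1}$ is its first prolongation \cite[Chapters VIII, IX]{bc91}. We then say that the filtration is \emph{stable at $j$}. By Cartan's test, stability at $j$ is expressed by the ranks of finitely many matrices. So, if $\sK$ is a field of meromorphic functions, it holds pointwise off the zeros of a nonzero function.

(F2) Let $\sR\subset J^k\pi$ be an analytic equation whose first prolongation projects onto it, and whose symbol is involutive and has a first prolongation of constant rank. Then $\sR$ is formally integrable and each of its points is the jet of an analytic solution \cite{g67}, \cite[Chapter IX]{bc91}. The solution comes from successive Cauchy--Kovalevskaya problems, so it can be chosen to depend analytically on any parameters in $\sR$.

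\begin{lem}\label{LemCK}
Let $W\to X$ be an analytic submersion and $\iota_{k+1}:W\to J^{k+1}\pi$ an analytic map over $X$, with projections $\iota_j:W\to J^j\pi$. Let $F_j$ be spanned by the fiberwise differentials of the functions $\iota_j^*y^\alpha_I$, $|I|\leq j$. Suppose that
\begin{enumerate}
\item $F_{k-1},F_k,F_{k+1}$ have constant rank and are stable at $k$ at every point;
\item for all $p\in W$, the $n$-plane determined by $\iota_{k+1}(p)$ is tangent to $\iota_k(W)$.
\end{enumerate}
Then, after shrinking $W$ around any given point, \textup{(F2)} applies to $\iota_k(W)$, and $\iota_{k+1}(W)$ is open in its first prolongation.
\end{lem}

\begin{proof}
By the constant rank theorem $\sR:=\iota_k(W)$ and $\iota_{k+1}(W)$ are locally submanifolds, and the symbol of $\sR$ is $(F_k/F_{k-1})^*$. By (2), $\iota_{k+1}(W)$ lies in the first prolongation of $\sR$, which therefore projects onto $\sR$. By (1), the symbol is involutive and its prolongation is $(F_{k+1}/F_k)^*$. This gives the hypotheses of (F2), and shows that $\iota_{k+1}(W)$ has the dimension of the first prolongation.
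\end{proof}

Finally, let $M:=X\times\R$, with $x^0:=t$, and let $d^nx_\mu$ be the contraction of $\partial/\partial x^\mu$ with $d^{n+1}x$. A \emph{PD prehamiltonian system} on a bundle over $M$ is a closed $(n+2)$-form annihilated by any three vertical vectors. Locally it is
\[
\omega=d\big(a^\mu_A\,dw^A\,d^nx_\mu-e\,d^{n+1}x\big),
\]
the $w^A$ being fiber coordinates. Its \emph{PD Hamilton equations} are the Euler--Lagrange equations of the Lagrangian $a^\mu_Aw^A_\mu-e$ \cite[Section 5.3]{v13}. We call the fiberwise $2$-form $da^0_A\,dw^A$ the \emph{time component} of $\omega$.

\section{Potentials of a Hamiltonian Operator}\label{SecPot}

\subsection{Hamiltonian Operators}

A skew-adjoint $m\times m$ operator $\sP$ with coefficients in $\sA$ is \emph{Hamiltonian} if
\[
\{F,G\}:=\int\frac{\delta F}{\delta u}\cdot\sP\,\frac{\delta G}{\delta u}\,d^nx
\]
satisfies the Jacobi identity. For test functions $\lambda,\mu:X\to\R^m$ put
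\[
C(\lambda,\mu):=\frac{\delta}{\delta u}\int\lambda\cdot\sP\mu\,d^nx .
\]
This is a skew-symmetric bidifferential operator.

Let $\sA^\bullet$ be the exterior algebra over $\sA$ on generators $\theta_{aI}$ of degree one, with $D_i\theta_{aI}=\theta_{aIi}$. Elements of $\sA^p$ are skew-symmetric $p$-linear differential expressions in test functions. Let $Q$ be the odd derivation of $\sA^\bullet$ which kills the $x^i$, commutes with the $D_i$, and satisfies
\begin{equation}
Qu=\sP\theta,\qquad Q\theta=\tfrac12C(\theta,\theta).\label{EqQ}
\end{equation}
Put $\Pi:=\frac12\theta\cdot\sP\theta$. The Jacobi identity implies that $Q^2=0$ and that $Q\Pi$ is a total divergence \cite[Section 7.1]{o93}, \cite{g02}. The identity $Q^2u=0$ reads
\begin{equation}
(\partial_{\sP\lambda}\sP)\mu-(\partial_{\sP\mu}\sP)\lambda+\sP C(\lambda,\mu)=0.\label{EqJ}
\end{equation}
The complex $\sA^\bullet/\sum_iD_i\sA^\bullet$, with differential $Q$, is the variational Poisson complex. Its cohomology is denoted by $H^\bullet_{\sP}$.

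We say that $\sP$ is \emph{nondegenerate} if no nonzero operator $R$ satisfies $R\circ\sP=0$. In the analytic case this holds, for instance, if the determinant of the principal symbol is not identically zero.

Adjoining the forms $dx^i$ to $\sA^\bullet$ we get a bicomplex $\widehat{\sA}$, with differentials $Q$ and $d_h:=dx^iD_i$.

\begin{lem}\label{LemOmega}
There is an element $\Omega=\Omega_2+\dots+\Omega_{n+2}\in\widehat{\sA}$ of total degree $n+2$, with $\Omega_p$ of degree $p$ in $\theta$, such that $(Q+d_h)\Omega=0$ and $\Omega_2=\Pi\,d^nx$.
\end{lem}

\begin{proof}
For $p\geq1$, the module $\sA^p$ is a direct summand of a free module over the ring of scalar operators. Hence $d_h$ is exact on it in horizontal degrees less than $n$, by the algebraic Poincar\'e lemma \cite{b99}. Since $Q\Pi$ is a divergence, $Q\Omega_2=-d_h\Omega_3$ for some $\Omega_3$. Then $d_hQ\Omega_3=0$, so $Q\Omega_3=-d_h\Omega_4$, and so on. In horizontal degree zero $d_h$ is injective, so the last step gives $Q\Omega_{n+2}=0$.
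\end{proof}

\subsection{Potential Equations}

\begin{definition}\label{DefPot}
A \emph{potential equation} of $\sP$ is a formally integrable equation $\sY$ over an open part of $X$, together with a differential substitution $u=\Phi(y)$, mapping $\sY$ to $J^\infty$, and Cartan $1$-forms $\vartheta_1,\dots,\vartheta_m$ on $\sY$, such that
\begin{itemize}
\item[(P1)] the forms $D_I\vartheta_a$ are a basis of the module of Cartan $1$-forms;
\item[(P2)] $d_v\Phi=\sP\vartheta$;
\item[(P3)] $d_v\vartheta=\frac12C(\vartheta,\vartheta)$.
\end{itemize}
\end{definition}

By (P1), the infinitesimal variations $\delta y$ of a solution of $\sY$ correspond one to one to arbitrary functions $\lambda=\vartheta(\delta y)$. By (P2), such a variation changes $u$ by $\sP\lambda$. The simplest example is $\sP=D_x$, with $u=y_x$, $\vartheta=d_vy$ and no constraint on $y$.

Comparing with (\ref{EqQ}), we see that $u\mapsto\Phi$ and $\theta_{aI}\mapsto D_I\vartheta_a$ define a morphism $\Phi^*$ from $\widehat{\sA}$ to the variational bicomplex of $\sY$, which takes $Q$ to $d_v$. Thus $\sY$ plays the role of a source fiber of the symplectic groupoid, and $\vartheta$ that of its Maurer--Cartan form.

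\section{PD Hamilton Equations for the Potentials}\label{SecPD}

Let $(\sY,\Phi,\vartheta)$ be a small potential equation. The form $\Phi^*\Omega$ is closed and lives on some contractible $\sY_j$, so $\Phi^*\Omega=-d\Xi$. Let $\Theta\,d^nx$ be the component of $\Xi$ of Cartan degree one. Comparing components of Cartan degree two,
\begin{equation}
d_v\Theta=-\tfrac12\vartheta\cdot\sP\vartheta+D_iV^i\label{EqTheta}
\end{equation}
for some Cartan $2$-forms $V^i$.

Let $H=\int h\,d^nx$. Choose $k$ larger than the order of $\sY$, and fiber coordinates $w=(y^A,z)$ on $\sY_k$ such that the $y^A$ are fiber coordinates on $\sY_{k-1}$. For $k$ large, $\Theta=\Theta_Ad_vy^A$, and both $\Theta_A$ and $\Phi^*h$ are functions on $\sY_k$. We write $h$ for $\Phi^*h$. The total derivatives $\Gamma^A_i:=D_iy^A$ are also functions on $\sY_k$, and
\begin{equation}
\partial_iy^A=\Gamma^A_i(x,w)\label{EqCon}
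\end{equation}
is the usual reduction of $\sY_k$ to first order. Its solutions are the $k$-jets of solutions of $\sY$, and its linearization $\ell$ presents the module of Cartan forms.

On the bundle over $M$ with fiber coordinates $(w,p^i_A)$ define the PD prehamiltonian system
\begin{equation}
\omega_H:=d\big(\Theta_A\,dy^A\,d^nx_0+p^i_A\,dy^A\,d^nx_i-(h+p^i_A\Gamma^A_i)\,d^{n+1}x\big).\label{EqOmegaH}
\end{equation}

\begin{thrm}\label{ThPD}
\begin{enumerate}
\item If $(w,p)$ solves the PD Hamilton equations of $\omega_H$, then $w$ is the spatial $k$-jet of a family $y(\cdot,t)$ of solutions of $\sY$, and $u=\Phi(y)$ solves \textup{(\ref{EqEvol})}.
\item Conversely, let $y(\cdot,t)$ be a family of solutions of $\sY$ such that $u=\Phi(y)$ solves \textup{(\ref{EqEvol})}. Then its $k$-jet extends to a solution $(w,p)$, with $p$ a differential function of $y$.
\item The time component of $\omega_H$ is $d_v\Theta$. For a local functional $F$, let $Y_F$ be the symmetry of $\sY$ with $\vartheta(Y_F)=\Phi^*(\delta F/\delta u)$. It projects onto the Hamiltonian vector field of $F$, and
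\[
\int d_v\Theta(Y_F,Y_G)\,d^nx=-\Phi^*\{F,G\}.
\]
\end{enumerate}
\end{thrm}

\begin{proof}
Let $E$ be the variational derivative of $S_0:=\int(\Theta_Ay^A_t-h)\,d^{n+1}x$ with respect to $w$. The PD Hamilton equations consist of (\ref{EqCon}) and
\begin{equation}
E+\ell^*p=0.\label{EqMult}
\end{equation}
By (P1) there are operators $\rho$ and $b$ on $\sY$ with $d_vw=\rho(\vartheta)$ and $\vartheta=b(d_vw)$. Since $\ell(d_vw)=0$, (P1) gives $\ell\rho=0$ and $b\rho=1$. The relation $(1-\rho b)(d_vw)=0$ is a consequence of $\ell$, so
\begin{equation}
1-\rho b=\sigma\ell\label{EqSplit}
\end{equation}
for some operator $\sigma$.

Let $w(x,t)$ satisfy (\ref{EqCon}), and let $v:=\rho(\lambda)$, where $\lambda(x,t)$ has compact support. Both $v$ and $w_t$ solve the linearized equations. We have $\vartheta(v)=\lambda$. Putting $\mu:=\vartheta(w_t)$, (P2) gives $\sP\mu=u_t$. Hence, by (\ref{EqTheta}) and the skew-adjointness of $\sP$,
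\begin{align*}
\int E\cdot v&=\int\big(d_v\Theta(v,w_t)-d_vh(v)\big)
=\int\Big(-\lambda\cdot\sP\mu-\frac{\delta H}{\delta u}\cdot\sP\lambda\Big)\\
&=-\int\lambda\cdot\Big(u_t-\sP\frac{\delta H}{\delta u}\Big).
\end{align*}
So, on solutions of (\ref{EqCon}), equation (\ref{EqEvol}) is equivalent to $\rho^*E=0$.

If (\ref{EqMult}) holds, then $\rho^*E=-(\ell\rho)^*p=0$. This proves (1). If $\rho^*E=0$, the adjoint of (\ref{EqSplit}) gives $E=\ell^*\sigma^*E$, so $p:=-\sigma^*E$ solves (\ref{EqMult}). This proves (2). Statement (3) follows from (\ref{EqOmegaH}), (P2) and (\ref{EqTheta}).
\end{proof}

\section{Existence of Potential Equations}\label{SecEx}

In this section $\sP$ is analytic. Let $\sK$ be the field of fractions of $\sA$ and put $\sM:=\sK\otimes_{\sA}\sA^1$. The derivations $Q$ and $D_i$ extend to the exterior algebra of $\sM$.

\subsection{A Finite Integrable System}

\begin{lem}\label{LemF}
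There is a finite dimensional subspace $F_0\subset\sM$, containing the $\theta_a$ and the $Qu^a$, such that $QF_0$ lies in the ideal generated by $F_0$.
\end{lem}

\begin{proof}
For $\xi$ in the dual space of $\sM$, let $i_\xi$ be the insertion and $L_\xi:=[Q,i_\xi]$. The derivation $[L_\xi,i_\eta]$ has degree $-1$, so it equals $i_{[\xi,\eta]}$ for a unique $[\xi,\eta]$. Since $Q^2=0$, we have $L_{[\xi,\eta]}=[L_\xi,L_\eta]$.

Let $V$ be the span of the $\theta_a$ and $Qu^a$. Let $F_0$ be spanned by $V$ and all $i_\xi Qv$ with $v\in V$ and $\xi\in V^\perp$. It is finite dimensional, because the differentials of a basis of $V$ involve finitely many $\theta_{aI}$. Its annihilator is
\[
F_0^\perp=\{\xi\mid i_\xi V=0,\ L_\xi V\subset V\}.
\]
By the two formulas above, this space is closed under the bracket. Thus, for $f\in F_0$ and $\xi,\eta\in F_0^\perp$, we get $i_\eta i_\xi Qf=-i_{[\xi,\eta]}f=0$. This is the assertion.
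\end{proof}

\subsection{Flat Families}

Let $s=(s^1,\dots,s^d)$ be parameters and $d_s$ the differential with respect to them. A \emph{flat family} consists of an $\R^m$-valued function $U(x,s)$ and an $\R^m$-valued $1$-form $\beta=\beta_j(x,s)\,ds^j$ such that
\begin{equation}
R_0:=d_sU-\sP\beta=0,\qquad R_1:=d_s\beta-\tfrac12C(\beta,\beta)=0,\label{EqFlat}
\end{equation}
the coefficients of $\sP$ and $C$ being evaluated on $U$. Equivalently, the substitution $u\mapsto U$, $\theta\mapsto\beta$ takes $Q$ to $d_s$ and $D_i$ to $\partial_i$.

Identify $u_I$ with $\partial_IU$, adjoin to $\sA$ symbols for all other partial derivatives of $U$ and $\beta_j$, and divide by all derivatives of equations (\ref{EqFlat}). We obtain an algebra $\sB$ with $n+d$ commuting total derivatives. Its points are the formal solutions of (\ref{EqFlat}).

\begin{lem}\label{LemB}
$\sB$ is a polynomial algebra over $\sA$. Free generators are the Taylor coefficients in $s$ of $\eta:=s^j\beta_j$ and their $x$-derivatives.
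\end{lem}

\begin{proof}
We must show that (\ref{EqFlat}) has exactly one solution in formal power series in $s$, with given $U|_{s=0}$ and given $\eta$ vanishing at $s=0$. Let $Z:=s^j\partial/\partial s^j$. The equations $i_ZR_0=i_ZR_1=0$ read
\begin{equation}
ZU=\sP\eta,\qquad L_Z\beta=d_s\eta+C(\eta,\beta).\label{EqRad}
\end{equation}
They determine the Taylor coefficients of $U$ and $\beta$ recursively, as polynomials over $\sA$ in the proposed generators.

Conversely, let $\eta$ be arbitrary and let $(U,\beta)$ solve (\ref{EqRad}). Inserting $Z$ in the second equation, we find that $\zeta:=i_Z\beta-\eta$ satisfies $Z\zeta=C(\eta,\zeta)$. Since $\eta$ and $\zeta$ vanish at $s=0$, the lowest order term of $\zeta$ vanishes, so $\zeta=0$. Hence $i_ZR_0=i_ZR_1=0$.

Because $Q^2=0$, the forms $d_sR_0$ and $d_sR_1$ are sums of terms, each containing one $x$-derivative of $R_0$ or $R_1$, the other factors of positive degree being $x$-derivatives of $\beta$. Therefore every term of $L_ZR_c=i_Zd_sR_c$, $c=0,1$, contains an $x$-derivative of $R_0$ or $R_1$ and an $x$-derivative of $\eta$. Now $L_Z$ multiplies a homogeneous form of positive degree by a positive integer, while $\eta$ vanishes at $s=0$. So the terms of lowest order in $s$ of $(R_0,R_1)$ vanish, and $R_0=R_1=0$.
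\end{proof}

\begin{prop}\label{PropFlat}
Let $\Delta\in\sB$ be nonzero and let $O'\subset J^\infty$ be open and nonempty. There is an analytic flat family, defined near some point $(x_0,0)$, on which $\Delta$ does not vanish and such that the $x$-jets of $U$ lie in $O'$.
\end{prop}

\begin{proof}
By Lemma \ref{LemB}, $\sB$ is a domain. Over its field of fractions, consider the module of fiberwise differentials of the free coordinates. Its subspace spanned by the differentials of $U$ and $\beta_j$ generates a filtration as in (F1), in $n+d$ independent variables. Choose $k$ at which it is stable, and larger than the orders of (\ref{EqFlat}), of $\Delta$, and of a jet space on which an open part of $O'$ is defined.

Let $W$ be the manifold with coordinates $x$, $s$, and the finitely many free coordinates on which the derivatives of $(U,\beta)$ of order at most $k+1$ depend. These derivatives define a map $\iota_{k+1}$ to the jet space of $(U,\beta)$. Condition (2) of Lemma \ref{LemCK} holds because the total derivatives of $\sB$ provide the required tangent vectors. Condition (1) holds, and $\Delta\neq0$, off the zeros of a nonzero analytic function. Choose such a point over $O'$, with $s=0$. Lemma \ref{LemCK} gives an analytic solution of $\iota_k(W)$ with the corresponding $k$-jet. It is a flat family, because equations (\ref{EqFlat}) vanish on $\iota_k(W)$.
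\end{proof}

\subsection{The Existence Theorem}

\begin{thrm}\label{ThMain}
Let $\sP$ be an analytic Hamiltonian operator and let $O'\subset J^\infty$ be open and nonempty.
\begin{enumerate}
\item There is a small analytic potential equation $(\sY,\Phi,\vartheta)$ whose image meets $O'$.
\item If $\sP$ is nondegenerate, $\sY$ can be chosen together with an open set $O''\subset J^\infty$ meeting $O'$ so that the following holds. Every analytic $u(x,t)$ whose $x$-jets lie in $O''$ is locally of the form $\Phi(y)$, for an analytic family $y(\cdot,t)$ of solutions of $\sY$.
\end{enumerate}
\end{thrm}

\begin{proof}
\emph{Step 1: choice of a flat family.} Take $F_0$ as in Lemma \ref{LemF} and define $F_j$ as in (F1). Let $\sN^j\subset F_j$ be the span of the $Qu^a_I$ with $|I|\leq j$, and put $\sN:=\bigcup_j\sN^j$. Choose $r$ bounding the orders of $\sP$, of $C$ and of their coefficients, and such that $F_0$ lies in the span of the $\theta_{aI}$ with $|I|\leq r$. Choose $k_0\geq1$ such that both filtrations $F_j$ and $(F_j+\sN)/\sN$ are stable at all $j\geq k_0$. Put $k:=k_0+2r+1$, and choose $l>k$ with $\sN\cap F_{k+1}\subset\sN^l$.

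Fix bases of the spaces $F_j$ and $\sN^j$ for $j\leq l+1$. Only finitely many elements of $\sK$ occur as coefficients of these bases, of the relations among them and among their total derivatives and differentials, and as minors expressing the dimensions of their sums and the stability conditions up to level $l$. Off the zeros and poles of these elements, all this linear algebra holds pointwise.

Let $f_1,\dots,f_d$ be the basis of $F_{l+1}$, and consider flat families with $d$ parameters. The determinant $\det(f_i(\beta_j))$ is not zero in the field of fractions of $\sB$, since the jets of the $\beta_j$ at $s=0$ are free generators. By Proposition \ref{PropFlat} there is an analytic flat family $(U,\beta)$, on a neighborhood $N$ of a point $(x_0,0)$, on which this determinant does not vanish, the zeros and poles above are avoided, and the jets of $U$ lie in $O'$.

The substitution $\theta\mapsto\beta$ identifies $F_{l+1}$ with the bundle of $1$-forms in $ds$ on $N$. We regard $F_j$ and $\sN^j$ as subbundles of it. The forms $\partial_I\beta_a$, $|I|\leq l+1$, are pointwise independent, and $\partial_I\beta_a\in F_{|I|}$.

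\emph{Step 2: the equation.} By Lemma \ref{LemF} and the Frobenius theorem with parameter $x$, there are analytic functions $y^\alpha(x,s)$ whose differentials $d_sy^\alpha$ form a basis of $F_0$. Then the $d_s\partial_Iy^\alpha$, $|I|\leq j$, span $F_j$ for $j\leq l+1$. Let $\iota_j(x,s)$ be the $j$-jet of $y(\cdot,s)$ at $x$. We shrink $N$ to a cube in coordinates chosen among $x$ and the $\partial_Iy^\alpha$, compatibly with the filtration, and put $\sY_j:=\iota_j(N)$ for $j\leq k$.

Lemma \ref{LemCK} applies at each level from $k_0$ to $k$; condition (2) holds because the sets $s=\mathrm{const}$ are mapped to jets of sections. So $\sY_k$ is formally integrable and is open in a prolongation of $\sY_{k_0}$. Let $\sY$ be its infinite prolongation, which is small. A function $f$ on $N$ comes from $\sY_j$ if and only if $d_sf\in F_j$. For $j<k$, the operations $\partial_i$ and $d_s$ on such functions agree with $D_i$ and $d_v$.

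\emph{Step 3: the forms $\vartheta$.} Since $d_sU\in F_0$, we have $U=\Phi(x,y)$. Since $\beta_a\in F_0$, we have $\beta_a=b_{a\alpha}d_sy^\alpha$. By (\ref{EqFlat}), $d_s\beta_a$ lies in the exterior square of $F_r$. Inserting in it a vector tangent to the fibers of $\iota_r$, we see that the $b_{a\alpha}$ come from $\sY_r$.

The independent forms $\partial_I\beta_a$, $|I|\leq r$, therefore have coefficients coming from $\sY_{2r}$, and their span contains $F_0$. So $d_sy=\rho(\beta)$ for a unique operator $\rho$ of order at most $r$, whose coefficients come from $\sY_{2r}$.

Put $\vartheta_a:=b_{a\alpha}d_vy^\alpha$. The identities (P2), (P3) and $d_vy=\rho(\vartheta)$ involve only functions on $\sY_{2r}$ and their vertical differentials. They hold on $N$, hence on $\sY$. For the same reason the forms $D_I\vartheta_a$ with $|I|\leq k_0+r$, which involve only $\sY_{k-1}$, are pointwise independent.

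Let $\ell$ be the linearization of the equations defining $\sY_{k_0}$. From $\ell(d_vy)=0$ and $b(d_vy)=\vartheta$ we get $\ell\rho(\vartheta)=0$ and $b\rho(\vartheta)=\vartheta$. The operators here have order at most $k_0+r$. Hence $\ell\rho=0$ and $b\rho=1$. The first identity shows that $d_vy\mapsto\rho(e)$ is a well defined homomorphism from the module of Cartan forms to the free module on generators $e_1,\dots,e_m$ over the ring of scalar operators. The second, with $d_vy=\rho(\vartheta)$, shows that it is inverse to $e_a\mapsto\vartheta_a$. This is (P1), and (1) is proved.

\emph{Step 4: lifting.} Let $\sP$ be nondegenerate. This means that the $Qu^a_I$ are linearly independent over $\sK$. So the $(l+1)$-jet of $U$ in $x$ is a submersion $N\to J^{l+1}$. Let $O''$ be the preimage in $J^\infty$ of its image. Given $u(x,t)$ as in the statement, put
\[
W_j(t):=\{(x,s)\in N\mid \partial_IU(x,s)=\partial_Iu(x,t)\text{ for }|I|\leq j\},\qquad j=l,\ l+1 .
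\]
These are nonempty submanifolds, fibered over the domain of $u(\cdot,t)$ and depending analytically on $t$. On either of them, for $i\leq k+1$, the fiberwise differentials of the $\partial_Iy^\alpha$ with $|I|\leq i$ span
\[
(F_i+\sN^j)/\sN^j\simeq F_i/(F_i\cap\sN).
\]
Thus condition (1) of Lemma \ref{LemCK} holds on $W_{l+1}(t)$. Moreover, $\iota_k$ has the same rank on the two manifolds, so locally $\iota_k(W_{l+1}(t))$ is open in $\iota_k(W_l(t))$. At points of $W_{l+1}(t)$ the vectors $\partial/\partial x^i$ are tangent to $W_l(t)$. This gives condition (2).

By Lemma \ref{LemCK} and (F2), there is an analytic $y(x,t)$ whose spatial $k$-jets lie in $\iota_k(W_{l+1}(t))\subset\sY_k$. It solves $\sY$, and $\Phi(x,y)=u$.
\end{proof}

The sets $O''$, for varying $O'$, cover an open dense set of jets. Together with Theorem \ref{ThPD}, this gives the result announced in the introduction.

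\begin{cor}\label{CorMain}
Let $\sP$ be a nondegenerate analytic Hamiltonian operator. Every jet in an open dense subset of $J^\infty$ has a neighborhood $O''$ and a potential equation $(\sY,\Phi,\vartheta)$ with the following properties. For every $H$, the substitution $\Phi$ maps solutions of the PD Hamilton equations of $\omega_H$ to solutions of \textup{(\ref{EqEvol})}. Every analytic solution of \textup{(\ref{EqEvol})} with $x$-jets in $O''$ arises locally in this way. The time component of $\omega_H$ induces the Poisson bracket of $\sP$.
\end{cor}

\section{Hamiltonian Operators in One Space Variable}\label{SecOne}

In this section $n=1$, $D:=D_1$, functions are smooth, and $O$ is contractible. We assume that $\sP$ has order $q$ and that its leading coefficient is invertible on $O$.

\subsection{The Lie Algebra of a Hamiltonian Operator}

By the Lagrange identity there is a unique symmetric bidifferential operator $S$ such that
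\begin{equation}
DS(\lambda,\mu)=\lambda\cdot\sP\mu+\mu\cdot\sP\lambda.\label{EqS}
\end{equation}

\begin{thrm}\label{ThLie}
There is a real Lie algebra $\g$ of dimension $mq$ with the following properties.
\begin{enumerate}
\item There are a $\g$-valued differential function $A$ and a $\g$-valued operator $B$ such that every equation \textup{(\ref{EqEvol})} implies
\[
A_t=D(B\lambda)+[A,B\lambda],\qquad\lambda:=\delta H/\delta u .
\]
\item Let $G$ be a Lie group with Lie algebra $\g$. The equation $g^{-1}g_x=A$, for pairs $(u,g)$ with $g$ valued in $G$, is a potential equation of $\sP$. Every smooth $u(x,t)$ on a rectangle, with jets over $O$, lifts to it.
\item Along any field $u(x)$ on an interval, with jets over $O$, the solutions of $\sP\lambda=0$ form a Lie algebra isomorphic to $\g$ under the bracket $-C$. On it, $S$ is a nondegenerate invariant symmetric form.
\end{enumerate}
\end{thrm}

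\begin{proof}
The $Qu^a_j=D^j(\sP\theta)^a$, $j\geq0$, together with the $mq$ elements $\theta_{aj}$, $j<q$, form a basis of $\sA^1$. Denote the latter by $\kappa$. Identify $(Q+d_h)u^a_j$ with $du^a_j$. Then $\widehat{\sA}$ becomes the algebra of differential forms on $J^\infty$ with the generators $\kappa$ adjoined.

The differentials of the $\kappa$ involve only a finite jet space $J^l$. So the forms on $J^l$ and the $\kappa$ generate a differential subalgebra. It is the Chevalley--Eilenberg algebra of a transitive Lie algebroid over the contractible manifold $J^l$. A transitive Lie algebroid over a contractible base admits a flat splitting, and is therefore isomorphic to $TJ^l\times\g$ for some Lie algebra $\g$ \cite[Section 8.2]{m05}. In other words, there is an element $\gamma\in\widehat{\sA}\otimes\g$ of degree one such that
\begin{equation}
(Q+d_h)\gamma+\tfrac12[\gamma,\gamma]=0,\label{EqMC}
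\end{equation}
and whose components, with $dx$ and the $du^a_j$, freely generate $\widehat{\sA}$.

Write $\gamma=B\theta+A\,dx$. The two components of (\ref{EqMC}) are
\begin{equation}
QA=D(B\theta)+[A,B\theta],\qquad Q(B\theta)=-\tfrac12[B\theta,B\theta].\label{EqComp}
\end{equation}
The first one gives (1).

The infinite prolongation of $g^{-1}g_x=A$ is $\sY=J^\infty\times G$. By (\ref{EqMC}), the assignment $\gamma\mapsto g^{-1}dg$, with the identity on forms on $J^\infty$, is a morphism of differential algebras from $\widehat{\sA}$ to the forms on $\sY$. It takes the basis $B\theta$, $Qu^a_j$ of $\sA^1$ to the basis $g^{-1}dg-A\,dx$, $d_vu^a_j$ of the Cartan forms. So it is a morphism of bicomplexes, and the images $\vartheta_a$ of the $\theta_a$ satisfy (P1)--(P3). A lift of $u(x,t)$ is obtained by solving an ordinary differential equation in $G$ with parameter $t$. This proves (2).

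Fix $u(x)$ and a point $x_0$. By (\ref{EqJ}), the kernel of $\sP$ is closed under $C$. Since $B\theta$ and the $Qu^a_j$ form a basis, $\lambda\mapsto(B\lambda)(x_0)$ is a linear bijection from this kernel onto $\g$. On the kernel, the second equation in (\ref{EqComp}) reads $BC(\lambda,\mu)=-[B\lambda,B\mu]$. So the bijection is an isomorphism of Lie algebras.

By (\ref{EqS}), $S$ is constant in $x$ on the kernel. As a form on $(q-1)$-jets it is block antitriangular, with plus or minus the leading coefficient of $\sP$ on the antidiagonal. Hence it is nondegenerate.

It remains to prove invariance. Write $v_\lambda:=\sP\lambda$. By the definition of $C$ there is a trilinear operator $T$ with
\[
v\cdot C(\nu,\lambda)=\nu\cdot(\partial_v\sP)\lambda+DT(v,\nu,\lambda).
\]
For arbitrary test functions, (\ref{EqS}) and (\ref{EqJ}) give
\[
DS(C(\nu,\lambda),\mu)=DT(v_\mu,\nu,\lambda)+\nu\cdot(\partial_{v_\mu}\sP)\lambda+\mu\cdot(\partial_{v_\lambda}\sP)\nu-\mu\cdot(\partial_{v_\nu}\sP)\lambda .
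\]
Symmetrize in $\lambda,\mu$ and use (\ref{EqS}) differentiated along $v_\lambda$, $v_\mu$ and $v_\nu$. As $D$ is injective on multilinear operators, we obtain
\begin{align*}
S(C(\nu,\lambda),\mu)+S(C(\nu,\mu),\lambda)={}&T(v_\mu,\nu,\lambda)+T(v_\lambda,\nu,\mu)+(\partial_{v_\mu}S)(\nu,\lambda)\\
&+(\partial_{v_\lambda}S)(\nu,\mu)-(\partial_{v_\nu}S)(\lambda,\mu).
\end{align*}
The right hand side vanishes when $\lambda,\mu,\nu$ lie in the kernel of $\sP$.
\end{proof}

By Theorem \ref{ThPD}, applied on small open parts of $\sY$, every smooth solution of (\ref{EqEvol}) comes locally from a solution of PD Hamilton equations. The representation in (1) contains no spectral parameter and does not imply integrability.

\subsection{Cohomology}

\begin{thrm}\label{ThCoh}
$H^p_{\sP}\simeq H^{p+1}(\g)$ for all $p\geq0$.
\end{thrm}

\begin{proof}
By (\ref{EqMC}), the total complex of $\widehat{\sA}$ is the tensor product of the de Rham complex of $J^\infty$ and the Chevalley--Eilenberg complex of $\g$. Since $O$ is contractible, its cohomology is $H^\bullet(\g)$. On the other hand, the kernel of $D$ on $\sA^\bullet$ consists of the constants. So the projection of $\widehat{\sA}/\R$ onto $(\sA^\bullet/D\sA^\bullet)\,dx$ is a quasi-isomorphism. It takes total degree $p+1$ to degree $p$ in $\theta$.
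\end{proof}

Thus the local Casimir functionals of $\sP$ are the characters of $\g$, and its nontrivial infinitesimal deformations are classified by $H^3(\g)$. If $\g$ is semisimple, every vector field preserving $\sP$ is Hamiltonian. Here coefficients are allowed to depend explicitly on $x$.

\section{Examples}\label{SecExamples}

\subsection{The Virasoro Operator}

For $\sP=D^3+2uD+u_x$ we have $C(\lambda,\mu)=\lambda\mu_x-\lambda_x\mu$. At $u=0$ the kernel of $\sP$ consists of the quadratic polynomials, so $\g=\mathfrak{sl}_2(\R)$. A potential equation is given by
\[
u=\frac{y_{xxx}}{y_x}-\frac32\frac{y_{xx}^2}{y_x^2},\qquad\vartheta=\frac{d_vy}{y_x},
\]
with $y_x>0$ and no further constraint. This is the substitution of \cite{as89}. By Theorem \ref{ThCoh}, $H^2_{\sP}=\R$ and all other groups vanish.

\subsection{An Example in Two Space Variables}

Let $n=2$, $[f,g]:=D_1f\,D_2g-D_2f\,D_1g$, and $\sP\lambda:=[u,\lambda]$. This is the operator of planar vorticity and of the Vlasov equation, and $C(\lambda,\mu)=-[\lambda,\mu]$. Take three potentials subject to
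\[
d_hy^0=y^1d_hy^2-x^1dx^2,\qquad[y^1,y^2]=1,
\]
and put $u:=y^1$ and $\vartheta:=d_vy^0-y^1d_vy^2$. Linearizing the first equation gives $D_i\vartheta=D_iy^2\,d_vy^1-D_iy^1\,d_vy^2$. Hence $d_vy^\alpha=[y^\alpha,\vartheta]$ for $\alpha=1,2$, and (P1)--(P3) follow. The functions $y^1,y^2$ are particle labels, as in \cite{chh07}.

\subsection{An Example with Unavoidable Constraints}

Let $n=m=1$, $u>0$, and
\[
\sP:=D^2\circ\frac1u\,D\circ\frac1u\,D^2 .
\]
This operator is Hamiltonian \cite{dkw10}. One computes
\[
C(\lambda,\mu)=-u^{-3}(\lambda_{xx}\mu_{xxx}-\lambda_{xxx}\mu_{xx}).
\]
At $u=1$ the kernel of $\sP$ is spanned by $1,x,\dots,x^4$, and the nonzero brackets are
\[
C(x^3,x^4)=-72x^2,\qquad C(x^2,x^3)=-12,\qquad C(x^2,x^4)=-48x .
\]
So $\g$ is the free three step nilpotent Lie algebra on two generators. The groups $H^0_{\sP},\dots,H^4_{\sP}$ have dimensions $2,3,3,2,1$.

\begin{prop}
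No open part of a free jet space is a potential equation of this operator.
\end{prop}

\begin{proof}
Suppose the contrary, and write $\vartheta=\sum_{j\leq e}b_j\cdot d_vy_j$ with $b_e\neq0$. Then $d_v\vartheta$ lies in the ideal generated by the $d_vy_j$ with $j\leq e$. But (P3) gives $d_v\vartheta=-u^{-3}D^2\vartheta\,D^3\vartheta$. This contains the nonzero term $-u^{-3}(b_e\cdot d_vy_{e+2})(b_e\cdot d_vy_{e+3})$, a contradiction.
\end{proof}

\section{Poisson Structures and Action Principles in Mathematical Physics}\label{SecEnd}

Corollary \ref{CorMain} applies to any analytic bracket whose principal symbol is generically invertible. This includes the Dubrovin--Novikov brackets with a nondegenerate metric, in any number of space variables, and nonlinear brackets of higher order. For all of them, the existence of potentials and of an action principle follows from the Jacobi identity alone. The identity is also necessary: $d_v^2=0$ on a potential equation forces $Q^2=0$ on its image.

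Some questions remain open. For $n\geq2$ our result is local, generic and analytic, and we do not know whether it holds for smooth operators. For degenerate operators, Theorems \ref{ThMain}(1) and \ref{ThPD} still give PD Hamilton equations, but each potential equation describes only fields that are connected by variations of the form $\sP\lambda$, that is, one symplectic leaf. We do not know whether all leaves can always be described by a single system with finitely many potentials. Finally, the potentials constructed here are not canonical variables, so we do not obtain a Darboux theorem in the sense of \cite{o88}.

\end{document}
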